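\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\x}{\vect{x}}
\newcommand{\y}{\vect{y}}
\newcommand{\z}{\vect{z}}
\newcommand{\e}{\vect{e}}
\newcommand{\g}{\vect{g}}
\newcommand{\h}{\vect{h}}
\newcommand{\w}{\vect{w}}
\newcommand{\bb}{\vect{b}}
\newcommand{\cc}{\vect{c}}
\newcommand{\rr}{\vect{r}}
\newcommand{\uu}{\vect{u}}
\newcommand{\vv}{\vect{v}}
\newcommand{\M}{\vect{M}}
\newcommand{\B}{\vect{B}}
\newcommand{\Q}{\vect{Q}}
\newcommand{\X}{\vect{X}}
\newcommand{\HH}{\vect{H}}
\newcommand{\OM}{\mathbf{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sel}{\hat{\mathcal{S}}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
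\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Recovery Conditions for the Cosparse Analysis Model\\ with Near-Optimal Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giryes, Nam, Elad, Gribonval and Davies showed that greedy-like algorithms stably recover cosparse signals when a near-optimal projection onto the model is available. Their conditions involve the near-optimality constant $C$, a restricted isometry constant $\delta$, and the norm $\sigma_\M$ of the measurement matrix. We determine the best possible conditions in these quantities. If $\delta$ is taken at $s\ge2$ times the analysis sparsity of the signal, then a damped version of analysis iterative hard thresholding achieves stable recovery, at a linear rate, whenever
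\[
\Big(1-\frac1C\Big)\sigma_\M^2<1-\delta
\qquad\text{and}\qquad
\delta<\frac{s-1}{s-1+2C}.
\]
For every $C>1$ both inequalities are sharp. If either one is strictly reversed, then no polynomial-time algorithm has such a guarantee, even with full knowledge of the analysis operator, unless $\mathsf{NP}=\mathsf{RP}$. In particular, the dependence on $\sigma_\M$, which was thought to come from the method of proof, cannot be removed by changing the algorithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A signal with few degrees of freedom can often be reconstructed from far fewer measurements than it has entries. The basic setting is the inverse problem
\begin{equation}
\label{eq:problem}
\y=\M\x+\e,
\end{equation}
in which $\M\in\R^{m\times d}$ and $\y$ are known, $\e$ is an arbitrary noise vector, and $\x\in\R^d$ is sought. A reconstruction $\hat\x$ is \emph{stable} if $\norm{\x-\hat\x}_2\le c\norm{\e}_2$ for a constant $c$. When $m<d$ this requires a model for $\x$. We work with the cosparse analysis model \cite{Nam}: for a given operator $\OM\in\R^{p\times d}$, the signal is \emph{$\ell$-cosparse} if at least $\ell$ entries of $\OM\x$ vanish.

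\subsection{Recovery with Near-Optimal Projections}

Projecting a vector onto the set of $\ell$-cosparse vectors is NP-hard for general $\OM$ \cite{Tillmann}. Giryes et al.\ \cite{GNEGD} therefore assumed only a \emph{near-optimal} projection, whose squared error is at most $C$ times the smallest possible one. They studied four algorithms: the analysis versions of iterative hard thresholding (AIHT), hard thresholding pursuit (AHTP), CoSaMP (ACoSaMP) and subspace pursuit (ASP). Their main theorems give stable recovery under two conditions. The first bounds $C$ in terms of the spectral norm $\sigma_\M$ of $\M$. The second asks that the constant of a restricted isometry property adapted to $\OM$ (the $\OM$-RIP) lie below a threshold. This threshold tends to zero as the first condition becomes tight. The authors expected that their constants could be improved, and suggested that the appearance of $\sigma_\M$ was due to their proof.

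Later work treated more general models. Golbabaee and Davies \cite{GD} analyzed projected gradient descent with near-optimal projections onto arbitrary sets, under conditions of the same type. They, and earlier Hegde, Indyk and Schmidt \cite{HIS}, gave examples in which this particular iteration fails when $\sigma_\M$ is large. The dependence on $\sigma_\M$ can be avoided if a second procedure, called a head approximation, is also supplied \cite{GN,HIS,HIS16}. These results leave open what can be achieved with the near-optimal projection alone, if one is free to choose the algorithm.

\subsection{This Work}

We answer this question. Let $s\ge2$ be an integer, and let $\delta=\delta_{s\ell-(s-1)p}$ be the $\OM$-RIP constant that covers sums of $s$ cosparse vectors. We introduce damped AIHT (DAIHT), which takes a long gradient step, projects, and then moves only part of the way to the projected point. An iteration costs the same as one of AIHT. We prove that DAIHT gives stable recovery whenever
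\begin{equation}
\label{eq:main}
\frac{(C-1)\sigma_\M^2}{C}<1-\delta
\qquad\text{and}\qquad
\delta<\frac{s-1}{s-1+2C}.
\end{equation}
For $s=2$ this region contains those of \cite{GNEGD} for AIHT and AHTP and of \cite{GD}, and it is strictly larger for every $C>1$. For $s=4$, the order used in \cite{GNEGD} for ACoSaMP and ASP, the bound on $\delta$ rises from $0.0156$ to $0.6$ when $C=1$, and from $0.00032$ to $0.545$ when $C=1.1$ and $\sigma_\M^2=5$.

We then prove that for $C>1$ the region \eqref{eq:main} cannot be enlarged, apart possibly from its boundary, unless $\mathsf{NP}=\mathsf{RP}$. This holds for all randomized polynomial-time algorithms that read $\OM$, $\M$ and $\y$ and call the projection as a subroutine.

The paper has the following structure:
\begin{itemize}
\item Section~\ref{sec:notation} fixes the notation.
\item Section~\ref{sec:rip} extends the lower $\OM$-RIP inequality to averages of arbitrarily many cosparse vectors.
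\item Section~\ref{sec:alg} describes DAIHT.
\item Section~\ref{sec:guarantees} contains the recovery guarantee, its converse, and a comparison with earlier results. The supporting lemmas are proved in the appendices.
\item Section~\ref{sec:conc} lists the cases that remain open.
\end{itemize}

\section{Notations and Preliminaries}
\label{sec:notation}

Our notation mostly follows \cite{GNEGD}.
\begin{itemize}
\item $\norm{\cdot}_2$ is the Euclidean norm and $\dist$ the associated distance. The \emph{weight} $\norm{\vv}_0$ of a vector or matrix is its number of nonzero entries.
\item $k=p-\ell$, and $\Sigma_j=\{\vv\in\R^d:\norm{\OM\vv}_0\le jk\}$. Thus $\Sigma_1$ is the set of $\ell$-cosparse vectors, and a linear combination of $j$ of its elements lies in $\Sigma_j$.
\item For a set $\Lambda$ of row indices, $\OM_\Lambda$ is the corresponding submatrix and $\Q_\Lambda$ is the orthogonal projection onto $\ker\OM_\Lambda$.
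\item The $\OM$-RIP constant $\delta_{j\ell-(j-1)p}$ is the least $\delta\ge0$ such that $\big|\norm{\M\vv}_2^2-\norm{\vv}_2^2\big|\le\delta\norm{\vv}_2^2$ for all $\vv\in\Sigma_j$.
\item A procedure $\Sel_\ell$ that maps each $\z\in\R^d$ to a set of at least $\ell$ row indices is \emph{near-optimal with constant $C\ge1$} if
\begin{equation}
\label{eq:near}
\big\Vert\z-\Q_{\Sel_\ell(\z)}\z\big\Vert_2^2\le C\norm{\z-\vv}_2^2
\quad\text{for all $\z\in\R^d$ and all $\ell$-cosparse $\vv$.}
\end{equation}
We write $\theta=1-1/C$.
\end{itemize}

\section{The $\OM$-RIP for Averages of Cosparse Vectors}
\label{sec:rip}

It is convenient to keep the two sides of the $\OM$-RIP separate.

\begin{defn}
\label{def:bounds}
Let $s\ge2$ be an integer and $0<\alpha\le\beta$. The matrix $\M$ has \emph{bounds $(\alpha,\beta,\sigma)$ of order $s$} if $\sigma_\M\le\sigma$ and
\[
\norm{\M\vv}_2^2\ge\alpha\norm{\vv}_2^2\quad(\vv\in\Sigma_s),
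\qquad
\norm{\M\vv}_2^2\le\beta\norm{\vv}_2^2\quad(\vv\in\Sigma_2).
\]
\end{defn}

If $\delta_{s\ell-(s-1)p}\le\delta<1$, one may take $\alpha=1-\delta$ and $\beta=1+\delta$.

Our iterates will be averages of an unbounded number of cosparse vectors, so the $\OM$-RIP does not apply to them directly. The next lemma shows that the lower inequality survives, with a loss proportional to the variance of the averaged vectors. Its proof is an instance of Maurey's sampling argument \cite{Pisier}. Convex combinations of sparse vectors also underlie the sharp analysis of $\ell_1$-minimization in \cite{CZ}.

\begin{lem}
\label{lem:average}
Let $\M$ have bounds $(\alpha,\beta,\sigma)$ of order $s$. Let $\w$ be a random vector with finitely many values, all in $\Sigma_1$. Put $\bar\w=\E\w$, $V=\E\norm{\w-\bar\w}_2^2$ and $W=\E\norm{\M(\w-\bar\w)}_2^2$. Then $W\le\beta V$, and every $\x\in\Sigma_1$ satisfies
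\begin{equation}
\label{eq:average}
\alpha\norm{\bar\w-\x}_2^2\le\norm{\M(\bar\w-\x)}_2^2+\frac{\beta-\alpha}{s-1}\,V.
\end{equation}
\end{lem}

\begin{proof}
Let $\w_1,\w_2,\dots$ be independent copies of $\w$. Since $\w_1-\w_2\in\Sigma_2$,
\[
2W=\E\norm{\M(\w_1-\w_2)}_2^2\le\beta\,\E\norm{\w_1-\w_2}_2^2=2\beta V.
\]
The vector $\vv=\frac1{s-1}(\w_1+\dots+\w_{s-1})-\x$ lies in $\Sigma_s$. Taking expectations in $\alpha\norm{\vv}_2^2\le\norm{\M\vv}_2^2$ gives
\[
\alpha\Big(\norm{\bar\w-\x}_2^2+\frac{V}{s-1}\Big)\le\norm{\M(\bar\w-\x)}_2^2+\frac{W}{s-1}.
\]
Together with $W\le\beta V$, this is \eqref{eq:average}.
\end{proof}

\section{A Damped Analysis Algorithm}
\label{sec:alg}

Algorithm~\ref{alg:daiht} has two parameters, a step size $\mu$ and a damping factor $\eta$. The choice $\eta=1$ would give AIHT.

\begin{algorithm}[ht]
\caption{Damped analysis iterative hard thresholding (DAIHT)}
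\label{alg:daiht}
\begin{algorithmic}
\REQUIRE $\ell$, $\M$, $\OM$, $\y$, a procedure $\Sel_\ell$, and parameters $\mu>0$ and $0<\eta<1$.
\ENSURE An approximation $\hat\x^t$ of $\x$.
\STATE Set $\hat\x^0=\vect{0}$.
\FOR{$t=0,1,2,\dots$}
\STATE Gradient step: $\z^t=\hat\x^t+\mu\M^*(\y-\M\hat\x^t)$.
\STATE Projection: $\vv^t=\Q_{\Sel_\ell(\z^t)}\z^t$.
\STATE Averaging: $\hat\x^{t+1}=(1-\eta)\hat\x^t+\eta\vv^t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The step size of AIHT has two tasks that conflict. It has to be large, so that even a poor projection is forced to make progress, and it has to be small, so that the residual decreases. DAIHT gives the first task to $\mu$ and uses $\eta$ to keep the iteration stable. We shall take $\mu=1/\alpha$, whereas the analyses in \cite{Blumensath,GNEGD,GD} need $\mu\le1/\beta$.

Averaging the steps of a fixed-point iteration is a classical device \cite{Mann}, and it has been combined with inexact projections before, for example in \cite{Gupta}. What is new here is the recovery guarantee that it yields when used with a long step.

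The iterates need not be cosparse. If a cosparse output is wanted, one more projection provides it: by \eqref{eq:near} and the triangle inequality, projecting $\hat\x^t$ multiplies its distance to $\x\in\Sigma_1$ by at most $1+\sqrt C$.

\section{Algorithm Guarantees}
\label{sec:guarantees}

We use the same recovery problem as \cite{GNEGD}.

\begin{defn}[Problem $\mathcal P$]
We are given $\OM$, $\M$, $\ell$ and $\y=\M\x+\e$, where $\x$ is $\ell$-cosparse. We may call a procedure $\Sel_\ell$ that is near-optimal with constant $C$. The goal is to estimate $\x$.
\end{defn}

The following two theorems summarize our results. They are the cases $\alpha=1-\delta$, $\beta=1+\delta$ of Theorems~\ref{thm:daiht} and~\ref{thm:hard}, respectively.

\begin{thm}[Stable Recovery of DAIHT]
\label{thm:main}
Consider the problem $\mathcal P$, let $s\ge2$ be an integer, and suppose that \eqref{eq:main} holds for some $\delta\ge\delta_{s\ell-(s-1)p}$. There are constants $\eta,\rho\in(0,1)$ and $c_1$, depending only on $s$, $C$, $\delta$ and $\sigma_\M$, such that DAIHT with $\mu=1/(1-\delta)$ and damping factor $\eta$ satisfies
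\[
\norm{\x-\hat\x^t}_2\le c_1\big(\rho^t\norm{\y}_2+\norm{\e}_2\big)\qquad\text{for all }t\ge0.
\]
\end{thm}

\begin{thm}[Sharpness of the Conditions]
\label{thm:sharp}
Fix an integer $s\ge2$ and numbers $C>1$, $0<\delta<1$ and $\sigma\ge\sqrt{1+\delta}$ such that
\[
\frac{(C-1)\sigma^2}{C}>1-\delta
\qquad\text{or}\qquad
\delta>\frac{s-1}{s-1+2C}.
\]
Unless $\mathsf{NP}=\mathsf{RP}$, there is a constant $c_0>0$ such that no randomized polynomial-time algorithm achieves $\norm{\x-\hat\x}_2\le c_0\norm{\x}_2$ with probability at least $2/3$ on every noiseless instance of $\mathcal P$ with $\delta_{s\ell-(s-1)p}\le\delta$ and $\sigma_\M\le\sigma$.
\end{thm}

Inside the region \eqref{eq:main}, DAIHT reaches any fixed relative error on noiseless instances in a constant number of iterations, because $\norm{\y}_2\le\sigma_\M\norm{\x}_2$. The two theorems therefore describe the two sides of one threshold.

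Table~\ref{tbl} illustrates the constants for $\sigma_\M^2=5$, the example used in \cite{GNEGD}. The second bound in \eqref{eq:main} tends to one as $s$ grows. When $C=1$, the conditions reduce to $\delta<(s-1)/(s+1)$. This case includes the one-dimensional difference operator and the fused Lasso operator, whose exact projections can be computed in polynomial time \cite{GNEGD}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{bound on $\delta_{2\ell-p}$} & \multicolumn{2}{c|}{bound on $\delta_{4\ell-3p}$}\\
$C$ & AIHT, AHTP \cite{GNEGD} & DAIHT & ACoSaMP, ASP \cite{GNEGD} & DAIHT\\
\hline
$1$ & $1/3$ & $1/3$ & $0.0156$ & $0.6$\\
$1.05$ & $0.289$ & $0.322$ & $0.0049$ & $0.588$\\
$1.1$ & $0.24$ & $0.312$ & $0.00032$ & $0.545$\\
$1.2$ & $1/9$ & $1/6$ & no guarantee & $1/6$\\
\hline
\end{tabular}
\caption{Admissible $\OM$-RIP constants for $\sigma_\M^2=5$. The thresholds for DAIHT in the last three rows are optimal by Theorem~\ref{thm:sharp}.}
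\label{tbl}
\end{table}

\subsection{DAIHT Guarantees}

\begin{thm}
\label{thm:daiht}
Consider the problem $\mathcal P$, and let $\M$ have bounds $(\alpha,\beta,\sigma)$ of order $s$. Suppose that
\begin{equation}
\label{eq:margins}
a:=1-\frac{\theta\sigma^2}{\alpha}>0
\qquad\text{and}\qquad
b:=1-\frac{C(\beta-\alpha)}{(s-1)\alpha}>0.
\end{equation}
Apply DAIHT with $\mu=1/\alpha$ and $0<\eta\le b\alpha/(2\beta)$, and let $\gamma=\min(Ca,b/2)$. Then for all $t\ge0$,
\begin{equation}
\label{eq:bound}
\norm{\x-\hat\x^t}_2\le\frac{(1-\eta\gamma)^{t/2}}{\sqrt\alpha}\norm{\y}_2+\frac{1+\sqrt{C/\gamma}}{\sqrt\alpha}\norm{\e}_2.
\end{equation}
In particular, if $\e\ne\vect0$ and $t\ge\frac{2}{\eta\gamma}\log(\norm{\y}_2/\norm{\e}_2)$, the error is at most $\alpha^{-1/2}(2+\sqrt{C/\gamma})\norm{\e}_2$.
\end{thm}

Divide $\M$, $\y$ and $\e$ by $\sqrt\alpha$ and set $\mu=1$. This leaves the iterates and the numbers $a,b$ unchanged. We therefore assume $\alpha=\mu=1$ throughout the proof. Note that $b\le1$ and $\eta\le1/2$.

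The residual of DAIHT need not decrease, so we add a variance term to it. The iterate $\hat\x^t$ is the mean of a probability distribution $\pi_t$ on $\Sigma_1$. Here $\pi_0$ is the point mass at $\vect0$, and $\pi_{t+1}$ is $(1-\eta)\pi_t$ plus a mass $\eta$ at $\vv^t$. These distributions appear only in the analysis. For $\w$ distributed according to $\pi_t$, let
\[
V_t=\E\norm{\w-\hat\x^t}_2^2,\qquad
W_t=\E\norm{\M(\w-\hat\x^t)}_2^2,\qquad
U_t=\frac{V_t-\eta W_t}{1-\eta}.
\]
Write $\rr^t=\y-\M\hat\x^t$ and $\uu^t=\vv^t-\hat\x^t$, and define
\[
\Phi_t=\norm{\rr^t}_2^2+U_t,
\qquad
\Delta_t=\norm{\uu^t}_2^2-2\inn{\M\uu^t}{\rr^t}.
\]
The proof rests on two lemmas. The first computes the change of $\Phi_t$ exactly.

\begin{lem}
\label{lem:identity}
For all $t\ge0$ we have $\Phi_{t+1}=\Phi_t-\eta U_t+\eta\Delta_t$.
\end{lem}

The second bounds $\Delta_t$. It is the only place where near-optimality and $\sigma_\M$ are used.

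\begin{lem}
\label{lem:step}
Under the assumptions of Theorem~\ref{thm:daiht}, with $\alpha=1$,
\[
\Delta_t\le(1-b)V_t-Ca\norm{\rr^t}_2^2+C\norm{\e}_2^2.
\]
\end{lem}

Both lemmas are proved in Appendix~\ref{app:daiht}.

\begin{proof}[Proof of Theorem~\ref{thm:daiht}]
By Lemma~\ref{lem:average}, $W_t\le\beta V_t$. Since $\eta\beta\le b/2$, it follows that $U_t\ge(1-b/2)V_t\ge0$. Hence
\begin{equation}
\label{eq:VU}
(1-b)V_t\le(1-b/2)^2V_t\le(1-b/2)U_t.
\end{equation}
The two lemmas and \eqref{eq:VU} give
\[
\Phi_{t+1}\le\Phi_t-\frac{\eta b}{2}U_t-\eta Ca\norm{\rr^t}_2^2+\eta C\norm{\e}_2^2
\le(1-\eta\gamma)\Phi_t+\eta C\norm{\e}_2^2.
\]
As $\Phi_0=\norm{\y}_2^2$, summing the geometric series yields
\begin{equation}
\label{eq:Phi}
\Phi_t\le(1-\eta\gamma)^t\norm{\y}_2^2+\frac C\gamma\norm{\e}_2^2.
\end{equation}
Now apply \eqref{eq:average} to $\pi_t$. We have $\M(\hat\x^t-\x)=\e-\rr^t$, and $\frac{\beta-1}{s-1}V_t=\frac{1-b}{C}V_t\le U_t$ by \eqref{eq:VU}. Therefore
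\[
\norm{\hat\x^t-\x}_2^2\le\big(\norm{\rr^t}_2+\norm{\e}_2\big)^2+U_t\le\big(\sqrt{\Phi_t}+\norm{\e}_2\big)^2.
\]
Taking square roots and inserting \eqref{eq:Phi} proves \eqref{eq:bound}.
\end{proof}

The proof uses no property of $\OM$. It applies to any union of subspaces with a near-optimal projection, if $\Sigma_j$ is read as the set of sums of $j$ elements of the union.

\subsection{Non-Exact Cosparse Case}

As in \cite{GNEGD}, a modelling error can be treated as additional noise.

\begin{cor}
Keep the assumptions of Theorem~\ref{thm:daiht}, but let $\x\in\R^d$ be arbitrary. Then for every $\ell$-cosparse $\vv$ and all $t\ge0$,
\[
\norm{\x-\hat\x^t}_2\le\norm{\x-\vv}_2+\frac{(1-\eta\gamma)^{t/2}}{\sqrt\alpha}\norm{\y}_2
+\frac{1+\sqrt{C/\gamma}}{\sqrt\alpha}\big(\norm{\M(\x-\vv)}_2+\norm{\e}_2\big).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:daiht} to the signal $\vv$ with the noise $\M(\x-\vv)+\e$, and use the triangle inequality.
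\end{proof}

\subsection{Necessity of the Theorem Conditions}

The conditions \eqref{eq:margins} say that $\theta\sigma^2<\alpha$ and $\beta/\alpha<1+(s-1)/C$. We now show that neither can be relaxed.

In this subsection an \emph{algorithm} receives $\ell$ and the rational data $\OM$, $\M$, $\y$, and runs in randomized polynomial time. It may call selection procedures for each of the cosparsities $p-k,p-2k,\dots,p-sk$. These are subroutines, about which it knows only that they are near-optimal with constant $C$. As in the guarantees of \cite{GNEGD} and Theorem~\ref{thm:daiht}, it has to succeed for every choice of such procedures. DAIHT calls only the first of them.

\begin{thm}
\label{thm:hard}
Fix an integer $s\ge2$, and numbers $C>1$, $\sigma>0$ and $0<\alpha<\beta\le\sigma^2$ such that
\begin{equation}
\label{eq:violate}
\theta\sigma^2>\alpha
\qquad\text{or}\qquad
\frac\beta\alpha>1+\frac{s-1}{C}.
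\end{equation}
There is a constant $c_0>0$ with the following property. Suppose that an algorithm achieves $\norm{\x-\hat\x}_2\le c_0\norm{\x}_2$ with probability at least $2/3$ on every noiseless instance of $\mathcal P$ such that
\begin{equation}
\label{eq:promise}
\sigma_\M\le\sigma
\qquad\text{and}\qquad
\alpha\norm{\vv}_2^2\le\norm{\M\vv}_2^2\le\beta\norm{\vv}_2^2\quad(\vv\in\Sigma_s).
\end{equation}
Then $\mathsf{NP}=\mathsf{RP}$.
\end{thm}

Under \eqref{eq:promise} an exhaustive search over cosupports finds $\x$, so the obstacle has to be computational. We shall place a part of $\x$ in the kernel of $\M$, along a direction that encodes a satisfying input of a Boolean circuit. The first lemma provides this direction.

\begin{lem}
\label{lem:hidden}
Fix an integer $s\ge2$ and a rational $\varepsilon\in(0,1/2]$. There are
\begin{itemize}
\item a randomized polynomial-time map that takes a Boolean circuit $\varphi$ to a rational matrix $\B$ with $N$ columns, a vector $\vect f\in\mathbb Q^N$, and positive integers $k$ and $R$, and
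\item a deterministic procedure $\Dec(\varphi,\z)$, defined for $\z\in\R^N$ and running in polynomial time on rational $\z$, that either returns a satisfying input of $\varphi$ or fails,
\end{itemize}
with the following property. If $\varphi$ is satisfiable, then with probability at least $1/\mathrm{poly}(|\varphi|)$ there is $\g\in\mathbb Z^N$ such that
\begin{enumerate}
\item[(i)] $\inn{\vect f}{\g}=1$, $\norm{\g}_2^2=R$ and $\norm{\B\g}_0=k$;
\item[(ii)] every $\vv\in\R^N$ with $\norm{\B\vv}_0\le sk$ is a multiple of $\g$;
\item[(iii)] $\Dec(\varphi,\z)$ succeeds whenever $|\inn{\z}{\g}|>\varepsilon\norm{\z}_2\norm{\g}_2$.
\end{enumerate}
\end{lem}

We turn these data into an instance of $\mathcal P$. Let $n\ge0$ be an integer, and let $r$, $m_0$ and $\nu$ be positive rationals. Write vectors as $\z=(z_0,\z',\z'')\in\R\times\R^n\times\R^N$. Define $\OM$ by letting $\OM\z$ consist of
\begin{itemize}
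\item the entries of $\B\z''$,
\item $k$ copies of each entry $z'_i$ of $\z'$, and
\item $sk+1$ copies of $z_0-r^{-1}\sum_iz'_i-\nu^{-1}\inn{\vect f}{\z''}$.
\end{itemize}
Put $\ell=p-k$ and
\[
\M\z=m_0(z_0,\z'),\qquad \x=(1,\vect0,\nu\g),\qquad \y=\M\x=(m_0,\vect0),\qquad \tau=\nu\sqrt R=\norm{\nu\g}_2.
\]
The data $\OM$, $\M$, $\y$ and $\ell$ can be written down without knowing $\g$.

For $1\le i\le n$, let $\bb_i$ be the vector with $z_0=1$, $z'_i=r$, and all other entries zero. Assume (i) and (ii). If $\z\in\Sigma_s$, then the entry repeated $sk+1$ times vanishes and $\z''$ is a multiple of $\g$. Consequently $\z=\lambda\x+\sum_i\lambda_i\bb_i$ for some coefficients. For any vector of this form, $\norm{\OM\z}_0$ equals $k$ times the number of nonzero coefficients. Hence
\begin{equation}
\label{eq:structure}
\Sigma_j=\{\text{linear combinations of at most $j$ of }\x,\bb_1,\dots,\bb_n\}\qquad(0\le j\le s).
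\end{equation}
For $S\subseteq\{1,\dots,n\}$, let $\Lambda_S$ contain all rows except the copies of $z'_i$ with $i\in S$. Then $|\Lambda_S|=p-k|S|$, and $\ker\OM_{\Lambda_S}$ is the span of $\{\bb_i:i\in S\}$, because $\ker\B=\{\vect0\}$ by (i) and (ii).

The second lemma says that under \eqref{eq:violate} a near-optimal procedure can ignore $\x$, as long as the query is almost orthogonal to $\g$.

\begin{lem}
\label{lem:geometry}
Under the assumptions of Theorem~\ref{thm:hard} there are $n$, $r$, $m_0$, a rational $\varepsilon\in(0,1/2]$ and rationals $0<\tau_1<\tau_2$, depending only on $s,C,\alpha,\beta,\sigma$, for which the following holds. If (i) and (ii) are satisfied and $\tau\in[\tau_1,\tau_2]$, then $\M$ satisfies \eqref{eq:promise}. Moreover, if $|\inn{\z''}{\g}|\le\varepsilon\norm{\z''}_2\norm{\g}_2$, then
\begin{equation}
\label{eq:ignore}
\min_{|S|\le j}\norm{\z-\Q_{\Lambda_S}\z}_2^2\le C\dist(\z,\Sigma_j)^2\qquad(1\le j\le s).
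\end{equation}
\end{lem}

Lemmas~\ref{lem:hidden} and~\ref{lem:geometry} are proved in Appendices~\ref{app:hidden} and~\ref{app:geometry}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the constants of Lemma~\ref{lem:geometry}, and let $c_0=\tau_1/(2\sqrt{1+\tau_1^2})$. Given a circuit $\varphi$, apply Lemma~\ref{lem:hidden}, choose a rational $\nu$ of polynomial length with $\nu\sqrt R\in[\tau_1,\tau_2]$, and form the instance above. Run the assumed algorithm on it, stopping at its polynomial time bound.

When the algorithm queries a vector $\z$ at cosparsity $p-jk$, run $\Dec(\varphi,\z'')$. If this succeeds, accept $\varphi$. Otherwise answer with a set $\Lambda_S$ that attains the minimum in \eqref{eq:ignore}. This takes polynomial time, since $n$ is a constant. When the algorithm returns $\hat\x$, accept if $\Dec(\varphi,\hat\x'')$ succeeds. In all other cases reject. An unsatisfiable circuit is never accepted.

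Suppose that $\varphi$ is satisfiable and that (i)--(iii) hold. Consider the selection procedures that give the answer above when $\Dec(\varphi,\z'')$ fails, and an optimal cosupport when it succeeds. By (iii) and \eqref{eq:ignore}, they are near-optimal with constant $C$. By \eqref{eq:structure} the signal $\x$ is $\ell$-cosparse, and by Lemma~\ref{lem:geometry} the instance satisfies \eqref{eq:promise}.

Until it accepts, our simulation coincides with a run of the algorithm that uses these procedures. So with probability at least $2/3$, either it accepts during the run, or the output satisfies
\[
\norm{\hat\x''-\nu\g}_2\le c_0\sqrt{1+\tau^2}\le\tau/2=\tfrac12\norm{\nu\g}_2.
\]
In the latter case $\hat\x''\neq\vect0$, and the cosine of its angle with $\g$ is at least $\sqrt3/2>\varepsilon$. The simulation then accepts by (iii).

A satisfiable circuit is thus accepted with inverse-polynomial probability. Polynomially many repetitions put circuit satisfiability in $\mathsf{RP}$.
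\end{proof}

In these instances the rows of $\M$ are orthogonal and have equal norms. The difficulty is therefore not caused by poor conditioning of $\M$.

\subsection{Comparison to Other Works}

\emph{Guarantees under the same assumptions.} Take $s=2$, $\alpha=1-\delta_{2\ell-p}$ and $\beta=\min(1+\delta_{2\ell-p},\sigma_\M^2)$. Put $\kappa=\beta/\alpha$ and $L=\sigma_\M^2/\alpha$, so that $\kappa\le L$. In these terms the known guarantees and ours require:
\[
\begin{array}{lll}
\text{Golbabaee and Davies \cite{GD}:} & (C-1)L<1, & \kappa<1+\big(1-\sqrt{(C-1)L}\big)^2;\\[3pt]
\text{Giryes et al.\ \cite[Theorem 6.5]{GNEGD}:} & \theta L<1, & \kappa<1+\sqrt{1-\theta L};\\[3pt]
\text{Theorem~\ref{thm:daiht}:} & \theta L<1, & \kappa<1+1/C.
\end{array}
\]
The first line implies the second, because $\theta\le C-1$ and $(1-\sqrt u)^2\le\sqrt{1-u}$ for $0\le u\le1$. The second line gives $(\kappa-1)^2<1-\theta\kappa$, that is, $\kappa<2-\theta=1+1/C$. So it implies the third. The third bound on $\kappa$ is strictly larger than the second whenever $C>1$ and $1+1/C<L<1/\theta$. As $\theta L\to1$ the second bound falls to $1$, while ours does not change. In \cite{GD} the lower isometry bound is needed only for differences with the true signal, and this is also the only way Lemma~\ref{lem:average} uses it.

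For exact projections and small $s$ we recover known constants: $1/3$ for $s=2$ \cite{GNEGD}, and $1/2$ for $s=3$, which follows from the usual contraction argument \cite{Foucart}.

\emph{Negative results.} The examples in \cite[Section 3]{HIS} and \cite{GD} show that projected gradient descent can fail when $\sigma_\M$ is large. Their models are ordinary sparsity and a single line, on which other algorithms succeed. Theorem~\ref{thm:hard} applies to all polynomial-time algorithms, and it locates the exact boundary in both $\sigma_\M$ and $\delta$.

\emph{Guarantees under other assumptions.} The algorithms of \cite{GN,HIS,HIS16} do not depend on $\sigma_\M$, but they need a head approximation, which problem $\mathcal P$ does not provide. Theorem~\ref{thm:hard} shows that some additional assumption of this kind is necessary. The guarantee of \cite{TAG} assumes a bound on $\norm{(\vect I-\mu\M^*\M)\vv}_2$ for differences $\vv$ of model vectors, which does not follow from the $\OM$-RIP.

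Special operators can allow more than the worst case. Examples are tight frames \cite{CENR} and difference operators on graphs \cite{XF}, under different isometry conditions. For $\OM=\vect I$, $\ell_1$-minimization succeeds when $\delta<\sqrt{(s-1)/s}$ \cite{CZ}, and a thresholding method whose sparsity level is linear in the condition number appears in \cite{AS}. Theorem~\ref{thm:daiht} gives a linear dependence, $s>1+C(\beta/\alpha-1)$, for every operator, provided $\theta\sigma^2<\alpha$.

\section{Discussion and Conclusion}
\label{sec:conc}

For every $C>1$ and every order $s\ge2$, we have identified, up to its boundary, the set of pairs $(\delta,\sigma_\M)$ for which a near-optimal projection guarantees efficient cosparse recovery, assuming $\mathsf{NP}\ne\mathsf{RP}$. A single algorithm, AIHT with a long step followed by averaging, works on the whole region. The following questions are not settled here:
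\begin{itemize}
\item Theorem~\ref{thm:hard} assumes $C>1$. We do not know whether $(s-1)/(s+1)$ is the optimal threshold for exact projections. We also do not treat equality in \eqref{eq:main}.
\item Our guarantee concerns DAIHT. The exact regions of success of AIHT, AHTP, ACoSaMP and ASP remain unknown, and we have not compared the methods numerically.
\item The parameters $\mu$ and $\eta$ are computed from bounds on the $\OM$-RIP constants. An adaptive rule with the same guarantee would be useful in practice.
\end{itemize}

\appendix

\section{Proofs of Lemma~\ref{lem:identity} and Lemma~\ref{lem:step}}
\label{app:daiht}

We omit the superscript $t$ from $\rr^t$ and $\uu^t$.

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
The formula for the variance of a mixture gives
\[
V_{t+1}=(1-\eta)V_t+\eta(1-\eta)\norm{\uu}_2^2,
\qquad
W_{t+1}=(1-\eta)W_t+\eta(1-\eta)\norm{\M\uu}_2^2.
\]
Hence
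\[
U_{t+1}=(1-\eta)U_t+\eta\norm{\uu}_2^2-\eta^2\norm{\M\uu}_2^2.
\]
Since $\rr^{t+1}=\rr-\eta\M\uu$, we also have
\[
\norm{\rr^{t+1}}_2^2=\norm{\rr}_2^2-2\eta\inn{\M\uu}{\rr}+\eta^2\norm{\M\uu}_2^2.
\]
In the sum of the last two identities the terms $\eta^2\norm{\M\uu}_2^2$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\h=\hat\x^t-\x$. Then $\z^t-\vv^t=\M^*\rr-\uu$ and $\z^t-\x=\M^*\rr+\h$. By \eqref{eq:near}, $\norm{\M^*\rr-\uu}_2^2\le C\norm{\M^*\rr+\h}_2^2$. Expanding both sides gives
\[
\Delta_t\le C\norm{\h}_2^2+2C\inn{\M\h}{\rr}+(C-1)\norm{\M^*\rr}_2^2.
\]
Lemma~\ref{lem:average}, applied to $\pi_t$, gives $C\norm{\h}_2^2\le C\norm{\M\h}_2^2+(1-b)V_t$. Since $\M\h+\rr=\e$,
\[
\norm{\M\h}_2^2+2\inn{\M\h}{\rr}=\norm{\e}_2^2-\norm{\rr}_2^2.
\]
Finally, $(C-1)\norm{\M^*\rr}_2^2\le C\theta\sigma^2\norm{\rr}_2^2$. Altogether,
\[
\Delta_t\le(1-b)V_t+C\norm{\e}_2^2-C(1-\theta\sigma^2)\norm{\rr}_2^2,
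\]
and $1-\theta\sigma^2=a$.
\end{proof}

\section{Proof of Lemma~\ref{lem:hidden}}
\label{app:hidden}

The construction combines several known ideas. Separating matrices of rank one from those of higher rank by their weight comes from Austrin and Khot \cite{AK}. Bhattiprolu, Guruswami, Lee and Ren \cite{BGLR} carried it out over the reals, using the kernel of a random matrix and a system of quadratic equations, and Steps 2 and 4 follow their scheme. Kudria and Luo \cite{KL} used symmetric tensors to obtain arbitrary constant uniqueness gaps for codes over finite fields and for lattices, and Step 5 is an argument of that kind. Encoding a witness by a list-decodable code, so that a weak approximation reveals it, goes back to Kumar and Sivakumar \cite{KS}. We need a uniqueness gap for the weight over the reals together with property (iii), so we give a full proof. It uses two published results.
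\begin{itemize}
\item \emph{List decoding} \cite{GS}. For every fixed $\varepsilon'>0$ there are a polynomial-time encoding $\Enc:\{0,1\}^{n_0}\to\{\pm1\}^{N_0}$ and a deterministic polynomial-time algorithm that, given $\vect a\in\{\pm1\}^{N_0}$, lists all $w$ with $\inn{\vect a}{\Enc(w)}\ge\varepsilon'N_0$.
\item \emph{Isolation} \cite{MVV}. Give the elements of a set of size $N_1$ independent costs, uniform in $\{1,\dots,2N_1\}$. Then any fixed nonempty family of subsets has a unique member of least total cost with probability at least $1/2$.
\end{itemize}
The construction below is defined for every circuit. In its analysis we assume that $\varphi$ is satisfiable.

\medskip\noindent\emph{Step 1: equations.}
Take the code with $\varepsilon'=\varepsilon^2/4$. Build a circuit of NAND gates that computes from the input $w$ both $\varphi(w)$ and the bits of $\Enc(w)$. Let $\xi_1,\dots,\xi_K$ denote the values of its wires. By adding gates we may assume that $K$ is a multiple of $5$ and exceeds a large absolute constant. Impose the equation $\xi_{j_3}=1-\xi_{j_1}\xi_{j_2}$ for each gate, and require the wire that carries $\varphi(w)$ to equal $1$. The Boolean solutions of these \emph{circuit equations} correspond to the satisfying inputs $w$. In a solution, each entry of $\Enc(w)$ equals $1-2\xi_j$ for a known index $j$.

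\medskip\noindent\emph{Step 2: a random kernel.}
Let $q=K^{20}$ and $N_1=2Kq^{22}$, so that $N_1\le q^{22.1}$. Split $\{1,\dots,N_1\}$ into $2K$ groups $I_{j,0},I_{j,1}$ ($1\le j\le K$) of size $q^{22}$. A \emph{selection} is a vector $\cc\in\{0,1\}^{N_1}$ with exactly one $1$ in each set $I_{j,0}\cup I_{j,1}$. It defines the Boolean values $\xi_j(\cc)=\sum_{i\in I_{j,1}}c_i$.

Let $\HH$ be a $20K\times N_1$ matrix with independent entries, each the difference of two independent uniform elements of $\{1,\dots,q\}$. An entry takes any given value with probability at most $1/q$. Fix a Boolean solution $\xi$ of the circuit equations. We claim that the following two events have probability tending to one as $K\to\infty$.
\begin{enumerate}
\item[(A)] For $j=1,2$, the union of the supports of any $j$ linearly independent vectors in $\ker\HH$ has more than $4jK/5$ elements.
\item[(B)] Some selection $\cc\in\ker\HH$ has $\xi(\cc)=\xi$.
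\end{enumerate}

If (A) fails for $j$, then some $l=4jK/5$ columns form a submatrix of rank at most $l-j$. Some $l-j$ rows of this submatrix span its row space. Fix the columns and these rows, and condition on the entries of these rows. Their span has codimension at least $j$, so on it some $j$ coordinates are determined by the others. Each remaining row therefore lies in the span with probability at most $q^{-j}$, and there are at least $18K$ such rows. A union bound shows that (A) fails for $j$ with probability at most
\[
N_1^{\,l}\,2^{20K}q^{-18jK}\le2^{20K}q^{-0.32jK}\longrightarrow0.
\]

For (B), let $P_j$ be the probability that a sum of $j\ge1$ independent entries is zero. Such a sum is the difference of two independent, identically distributed variables with at most $jq$ values. By the Cauchy--Schwarz inequality, no value of the sum is more likely than zero, and $P_j\ge1/(jq)$. Also $P_1=1/q$. If $\psi$ is the characteristic function of a uniform element of $\{1,\dots,q\}$, then $P_j=\frac1{2\pi}\int_0^{2\pi}|\psi|^{2j}$. By H\"older's inequality $P_j$ is log-convex in $j$, so
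\begin{equation}
\label{eq:logconvex}
P_{K-i}/P_K\le(P_1/P_K)^{i/(K-1)}\le K^{i/(K-1)}\qquad(0\le i\le K-1).
\end{equation}

Let $Z$ be the number of selections in $\ker\HH$ with $\xi(\cc)=\xi$. A given selection lies in $\ker\HH$ with probability $P_K^{20K}$. Consider two selections that share exactly $i$ columns. If $i<K$, conditioning on the columns of the first shows that both lie in $\ker\HH$ with probability at most $(P_KP_{K-i})^{20K}$. By \eqref{eq:logconvex} this is at most $q^{2i}P_K^{40K}$. If $i=K$, the probability is $P_K^{20K}\le(Kq)^{20K}P_K^{40K}=q^{21K}P_K^{40K}$. In both cases it is at most $q^{21i}P_K^{40K}$.

Among the ordered pairs of selections with $\xi(\cc)=\xi$, the fraction that share exactly $i$ columns is at most $\binom Kiq^{-22i}$. Therefore
\[
\frac{\E Z^2}{(\E Z)^2}\le\sum_{i=0}^K\binom Kiq^{-i}=(1+1/q)^K\longrightarrow1.
\]
Since $\Pr(Z>0)\ge(\E Z)^2/\E Z^2$, the claim for (B) follows. From now on we assume (A) and (B).

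\medskip\noindent\emph{Step 3: isolation.}
Choose $\boldsymbol\omega$ uniformly in $\{1,\dots,2N_1\}^{N_1}$ and, independently, $\omega_0$ uniformly in $\{1,\dots,2N_1K\}$. Consider the selections $\cc\in\ker\HH$ for which $\xi(\cc)$ solves the circuit equations. This family is nonempty by (B). By the isolation lemma, with probability at least $1/(4N_1K)$ exactly one of its members satisfies $\inn{\boldsymbol\omega}{\cc}=\omega_0$. Assume that this happens. Call this member $\cc_\star$, and let $w_\star$ be the corresponding satisfying input. The remaining steps are deterministic.

\medskip\noindent\emph{Step 4: a first gap.}
Consider the following equations in $\cc$, all of degree at most two: the entries in each set $I_{j,0}\cup I_{j,1}$ sum to one, $\xi(\cc)$ solves the circuit equations, and $\inn{\boldsymbol\omega}{\cc}=\omega_0$. Turn them into homogeneous linear equations in an $N_1\times N_1$ matrix $\X$ by replacing the monomials $1$, $c_i$ and $c_ic_j$ with $\tr(\X)/K$, $X_{ii}$ and $X_{ij}$. Let $\mathcal V_0$ be the space of real symmetric matrices that satisfy these linear equations together with
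\[
\HH\X=\vect0,\qquad\sum_jX_{ij}=KX_{ii}\quad\text{for all }i.
\]
It contains $\cc_\star\cc_\star^T$, which has weight $K^2$.

Suppose that $\mathcal V_0$ contains a matrix of rank one. After scaling, it equals $\cc\cc^T$. The equations $c_i\sum_jc_j=Kc_i^2$ show that all nonzero entries of $\cc$ are equal and that there are $K$ of them. So we may take $\cc$ to be Boolean. For such $\cc$ the linear equations reduce to the original ones, and $\HH\cc=\vect0$. Hence $\cc=\cc_\star$.

It follows that any $\X\in\mathcal V_0$ that is not a multiple of $\cc_\star\cc_\star^T$ has two independent columns. By (A) it has more than $8K/5$ nonzero rows. By symmetry these rows lie in $\ker\HH$, so each has weight more than $4K/5$. Thus $\norm{\X}_0>\frac{32}{25}K^2>\frac54K^2$.

\medskip\noindent\emph{Step 5: amplifying the gap.}
Let $\mathcal V$ be a subspace that contains a Boolean vector $\uu$ of weight $k'>0$. Say that $(\mathcal V,\uu)$ has \emph{excess} $\chi$ if every element of $\mathcal V$ that is not a multiple of $\uu$ has weight at least $\frac54k'$ and has at least $\chi k'$ nonzero entries outside the support of $\uu$. By Step 4, $(\mathcal V_0,\cc_\star\cc_\star^T)$ has excess $1/4$.

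Let $(\mathcal V,\uu)$ have excess $\chi$, and let $\mathcal V'$ be the space of symmetric matrices whose rows lie in $\mathcal V$. We claim that $(\mathcal V',\uu\uu^T)$ has excess $\frac54\chi$. Let $J$ be the support of $\uu$, and let $\X\in\mathcal V'$ not be a multiple of $\uu\uu^T$. Since $\X$ is symmetric, one of its columns is not a multiple of $\uu$. Hence at least $\frac54k'$ rows are nonzero, and at least $\chi k'$ of the nonzero rows have their index outside $J$. Every nonzero row has weight at least $k'$, so $\norm{\X}_0\ge\frac54k'^2$.

For each nonzero row $i\notin J$, count its nonzero entries together with the nonzero entries $X_{ji}$, $j\in J$. All these entries lie outside $J\times J$, and none is counted twice. The count is $2k'$ if row $i$ is a multiple of $\uu$, and at least $\frac54k'$ otherwise. So $\X$ has at least $\frac54\chi k'^2$ nonzero entries outside $J\times J$, which proves the claim.

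Apply this operation a constant number of times, viewing matrices as vectors, until the excess is larger than $s$. We obtain a space $\mathcal V$, described by polynomially many explicit rational equations, and a tensor power $\uu\in\mathcal V$ of $\cc_\star$. The weight $k$ of $\uu$ is a known power of $K$. Every element of $\mathcal V$ of weight at most $sk$ is a multiple of $\uu$.

\medskip\noindent\emph{Step 6: the output.}
The entries of $\cc_\star$ are the diagonal entries of the tensor $\uu$, and the entries of $\uu$ sum to $k$. By Step 1 we can therefore write down, without knowing $\cc_\star$, a rational matrix $\vect G$ with $\vect G\uu=\Enc(w_\star)$. Put
\[
T=\lceil2k/\varepsilon\rceil,\qquad \g=\big(\uu,\,T\Enc(w_\star)\big),\qquad R=k+T^2N_0.
\]
For $\vv=(\vv_1,\vv_2)$, let $\inn{\vect f}{\vv}$ be the sum of the entries of $\vv_1$ divided by $k$. Let $\B\vv$ consist of $\vv_1$ and of $sk+1$ copies of each linear form in the system ``$\vv_1\in\mathcal V$ and $\vv_2=T\vect G\vv_1$''. Then (i) holds. If $\norm{\B\vv}_0\le sk$, then $\vv$ solves this system and $\norm{\vv_1}_0\le sk$. Step 5 now gives (ii).

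\medskip\noindent\emph{Step 7: decoding.}
On input $\z=(\z_1,\z_2)$, the procedure $\Dec$ forms the sign vectors obtained by comparing all entries of $\z_2$ with a common threshold. There are at most $N_0+1$ of them. It list-decodes these vectors and their negatives, and returns a listed input that satisfies $\varphi$, if there is one.

Suppose that $|\inn{\z}{\g}|>\varepsilon\norm{\z}_2\norm{\g}_2$. Since $\norm{\g}_2\ge T\sqrt{N_0}$ and $\norm{\uu}_2=\sqrt k\le\varepsilon T/2$,
\[
|\inn{\z_2}{\Enc(w_\star)}|>\tfrac\varepsilon2\sqrt{N_0}\norm{\z}_2\ge\tfrac\varepsilon2\sqrt{N_0}\norm{\z_2}_2.
\]
So some multiple $\boldsymbol\zeta$ of $\z_2$ has $\norm{\boldsymbol\zeta}_2^2=N_0$ and $\inn{\boldsymbol\zeta}{\Enc(w_\star)}>\varepsilon N_0/2$. Let $\vartheta$ be uniform in $[-1/\varepsilon,1/\varepsilon]$, and put $a_i=\sign(\zeta_i-\vartheta)$. Then $\E a_i=\varepsilon\tilde\zeta_i$, where $\tilde\zeta_i$ is the point of this interval nearest to $\zeta_i$. Moreover, $|\zeta_i-\tilde\zeta_i|=\max(|\zeta_i|-1/\varepsilon,0)\le\varepsilon\zeta_i^2/4$. Hence
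\[
\E\inn{\vect a}{\Enc(w_\star)}\ge\varepsilon\Big(\frac{\varepsilon N_0}{2}-\frac{\varepsilon N_0}{4}\Big)=\varepsilon'N_0.
\]
One of the lists therefore contains $w_\star$, which proves (iii). \qed

\section{Proof of Lemma~\ref{lem:geometry}}
\label{app:geometry}

Throughout, $\sigma_\M=m_0$ and $\norm{\x}_2^2=1+\tau^2$. The assumption on the query reads
\begin{equation}
\label{eq:query}
|\inn{\z''}{\nu\g}|\le\varepsilon\tau\norm{\z''}_2.
\end{equation}

\medskip\noindent\emph{Case 1: $\theta\sigma^2>\alpha$.}
Take $n=0$, $r=1$, and a rational $m_0\le\sigma$ with $\theta m_0^2>\alpha$. The numbers $\tau>0$ with
\[
\alpha<\frac{m_0^2}{1+\tau^2}<\min(\beta,\theta m_0^2)
\]
form a nonempty open interval. Choose $[\tau_1,\tau_2]$ inside it, and then choose $\varepsilon$ so that $(1+\tau_1^2)^{-1/2}+\varepsilon\le\sqrt\theta$.

By \eqref{eq:structure}, each of $\Sigma_1,\dots,\Sigma_s$ is the line spanned by $\x$. On this line $\norm{\M\vv}_2^2=\frac{m_0^2}{1+\tau^2}\norm{\vv}_2^2$, so \eqref{eq:promise} holds. By \eqref{eq:query},
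\[
\frac{|\inn{\z}{\x}|}{\norm{\x}_2}\le\frac{|z_0|+\varepsilon\tau\norm{\z''}_2}{\sqrt{1+\tau^2}}\le\sqrt\theta\norm{\z}_2.
\]
Thus $\dist(\z,\Sigma_j)^2\ge(1-\theta)\norm{\z}_2^2=\norm{\z}_2^2/C$. Since $\Q_{\Lambda_\emptyset}=\vect0$, this is \eqref{eq:ignore}.

\medskip\noindent\emph{Case 2: $\beta/\alpha>1+(s-1)/C$.}
Take a rational $m_0$ with $\alpha(1+(s-1)/C)<m_0^2\le\beta$. Since $C>1$, we can choose $1<C_1<C_2<C$ and a rational $r>0$ such that
\begin{equation}
\label{eq:choice}
1+\frac{s-1+r^2}{C_1}\le\frac{m_0^2}{\alpha}.
\end{equation}
Choose $[\tau_1,\tau_2]$ so that $C_1\le r^2/\tau^2\le C_2$ on it. Then choose $n$ large and $\varepsilon$ small, so that
\begin{equation}
\label{eq:choice2}
(1+n^{-1/2})\,C_2\le(1-\varepsilon)\,C.
\end{equation}

We first check \eqref{eq:promise}. The upper bounds hold because $m_0^2\le\beta\le\sigma^2$. Let $\vv=\lambda\x+\sum_i\lambda_i\bb_i\in\Sigma_s$, and put
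\[
F=\Big(\lambda+\sum_i\lambda_i\Big)^2+r^2\sum_i\lambda_i^2.
\]
Then $\norm{\M\vv}_2^2=m_0^2F$ and $\norm{\vv}_2^2=F+\lambda^2\tau^2$. If $\lambda\ne0$, at most $s-1$ of the $\lambda_i$ are nonzero. The Cauchy--Schwarz inequality, applied to $\lambda=(\lambda+\sum_i\lambda_i)-r^{-1}\sum_ir\lambda_i$, gives $\lambda^2\le(1+(s-1)/r^2)F$. This is also true if $\lambda=0$. Using $\tau^2\le r^2/C_1$ and \eqref{eq:choice}, we obtain the lower bound
\[
\norm{\vv}_2^2\le\Big(1+\frac{r^2+s-1}{C_1}\Big)F\le\frac1\alpha\norm{\M\vv}_2^2.
\]

We turn to \eqref{eq:ignore}. Consider a point of $\Sigma_j$ nearest to $\z$. If it is a combination of the $\bb_i$ alone, there is nothing to prove. Otherwise it equals $\lambda\x+\w$, where $\w$ is a combination of at most $j-1$ of the $\bb_i$. We show that $\x$ can be replaced by one of the $\bb_i$.

Let $\boldsymbol\zeta=\z-\w$. Then $\boldsymbol\zeta''=\z''$. Put $G=(\zeta_0-\lambda)^2+\norm{\boldsymbol\zeta'}_2^2+\norm{\z''}_2^2$. By \eqref{eq:query} and the inequality $2|\lambda|\tau\norm{\z''}_2\le\lambda^2\tau^2+\norm{\z''}_2^2$,
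\[
\dist(\z,\Sigma_j)^2=G+\lambda^2\tau^2-2\lambda\inn{\z''}{\nu\g}
\ge(1-\varepsilon)(G+\lambda^2\tau^2)\ge\frac{1-\varepsilon}{C_2}(G+\lambda^2r^2).
\]
On the other hand, $|\sum_i\zeta'_i|\le\sqrt n\norm{\boldsymbol\zeta'}_2$, so
\[
\frac1n\sum_{i=1}^n\norm{\boldsymbol\zeta-\lambda\bb_i}_2^2
=G+\lambda^2r^2-\frac{2\lambda r}{n}\sum_{i=1}^n\zeta'_i
\le(1+n^{-1/2})(G+\lambda^2r^2).
\]
By \eqref{eq:choice2}, some $i$ satisfies $\norm{\z-\w-\lambda\bb_i}_2^2\le C\dist(\z,\Sigma_j)^2$. The vector $\w+\lambda\bb_i$ lies in $\ker\OM_{\Lambda_S}$ for a set $S$ with $|S|\le j$. This proves \eqref{eq:ignore}. \qed

\end{document}
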